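# Whispering gallery eigenstates without caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Born-Oppenheimer theory of whispering gallery modes needs a boundary of positive curvature, and it yields quasimodes rather than eigenstates. We remove both restrictions for generic smooth convex billiards. The curvature may vanish on any prescribed set, including whole straight sides, so that no caustics exist. There are nevertheless exact Dirichlet eigenstates which are smaller than any power of the wavelength in the interior and become uniformly distributed along the boundary. Nearly rectangular billiards with rounded corners are an example. The states are obtained from stable periodic orbits, which we show accumulate on the boundary.

## I. Introduction

The theory of waves that cling to a wall goes back to Lord Rayleigh [1]. Keller and Rubinow [2] quantized them in a convex billiard by means of caustics. Lazutkin [3] proved that the caustics exist if the boundary is smooth and positively curved, and built quasimodes on them. Boundary layer methods lead to the same states [4]. Zaitsev, Narevich and Prange [5] obtained them from a Born-Oppenheimer approximation (BOA), which also gave states along the edge of a nearly square cavity.

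Two questions are left open in Ref. [5]. The first is what happens when the curvature vanishes. By Mather's theorem [6], one flat point destroys every caustic. The adiabatic invariant jumps there and the BOA fails, although numerical states at moderate energy suggest that whispering galleries survive [5,7]. The second is whether the special states are eigenstates, since a quasimode need not resemble any eigenfunction [8].

There are partial results on both sides. Popov [9] proved that the local wave problem for one passage through a flat point is well posed. Bunimovich and Grigo [10] found elliptic orbits in smoothed stadia, though not a sequence approaching the boundary. Exact whispering gallery eigenfunctions are known in separable billiards [11]. Hassell [12] obtained information on true eigenfunctions by varying the billiard. Li and Zworski [13] recently used his method to prove that bouncing ball eigenfunctions exist in almost every stretched stadium. We know of no earlier proof that whispering gallery eigenstates exist in a smooth convex billiard without caustics.

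To state our result, let the boundary of Ω lie at distance $1/u(\alpha)$ from the origin in the direction α, with $u$ positive and $C^\infty$. The curvature is

$$\kappa=\frac{u^3q}{(u^2+u'^2)^{3/2}},\qquad q=u+u''. \tag{1}$$

For a closed set $Z$ of directions, let $\mathcal C_Z$ consist of the billiards with $q=0$ on $Z$ and $q>0$ elsewhere. It is a $G_\delta$ subset of $C^\infty(S^1)$, and hence a Baire space. A property is *generic* if it holds on a dense $G_\delta$ subset. Every smooth convex billiard with a flat point belongs to some $\mathcal C_Z$ with $Z$ nonempty.

**Main result.** *Let $Z$ be nonempty. A generic billiard in $\mathcal C_Z$ has elliptic periodic orbits in every neighborhood of its boundary. It also has normalized Dirichlet eigenfunctions, $(\nabla^2+k_n^2)\Psi_n=0$ with $k_n\to\infty$, such that*

$$\int_{\operatorname{dist}(\mathbf r,\partial\Omega)>1/n}|\Psi_n|^2\,d^2\mathbf r<k_n^{-n},\qquad |\Psi_n|^2\,d^2\mathbf r\ \rightharpoonup\ \frac{ds}{|\partial\Omega|}. \tag{2}$$

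Here $ds$ is arclength on the boundary, straight sides included. The orbits are constructed in Secs. III–V and the eigenstates in Sec. VI.

## II. Stable orbits and quasimodes

A small deformation always means one that is small in $C^\infty$. A change of $q$ comes from a change of $u$ exactly when its first Fourier coefficients vanish. Any small change can be made to satisfy this condition by adding small multiples of two fixed bumps on an arc where $q>0$. We call this closing the curve.

Consider a periodic orbit with chord lengths $l_n$. At its $n$th vertex, let the curvature be $\kappa_n$ and the angle with the tangent be $\varphi_n$. If the vertices are moved along the boundary by $\xi_n/\sin\varphi_n$, the second variation of the length is

$$\mathcal H=\sum_n\left[\frac{(\xi_n+\xi_{n+1})^2}{l_n}-\frac{2\kappa_n}{\sin\varphi_n}\,\xi_n^2\right]. \tag{3}$$

The equations $\partial\mathcal H/\partial\xi_n=0$ are the linearized billiard map. Let $D$ be the trace of its monodromy. The orbit is *elliptic* if $|D|<2$, and it then persists under small deformations. It is *degenerate* if $\mathcal H$ is singular, that is, if $D=2$.

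Suppose all $\kappa_n>0$. A small deformation near the vertices can keep their positions and tangents while replacing each $\kappa_n$ by $\kappa_n+\tau$. The linearized equations become a periodic Jacobi eigenvalue problem with spectral parameter τ and discriminant $D(\tau)$. By Floquet theory [14], $D$ is a nonconstant polynomial, and each root of $D=2$ is an end of an interval on which $|D|<2$. Thus an arbitrarily small deformation makes a degenerate orbit elliptic.

A *δ-orbit* will mean a periodic orbit that stays at distance less than δ from the boundary and has positive curvature at its vertices. The classical part of our result is the following.

**(A)** *For each $\delta>0$, billiards with an elliptic δ-orbit are dense in $\mathcal C_Z$.*

It suffices to find, near a given $u\in\mathcal C_Z$, a convex billiard with a degenerate δ-orbit whose curvature vanishes at least on $Z$. After the orbit is made elliptic, call this billiard $\tilde u$. Then $(1-\epsilon)\tilde u+\epsilon u$ lies in $\mathcal C_Z$ and retains the orbit for small $\epsilon>0$.

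We also use the classical Gaussian beam construction [4,15]. Suppose an elliptic orbit has multipliers $e^{\pm i\omega}$ with $\omega/\pi$ irrational. Then any neighborhood of the orbit supports normalized smooth functions $\psi_j$, vanishing on $\partial\Omega$, with

$$\|(\nabla^2+E_j)\psi_j\|=O(E_j^{-\infty}),\qquad E_j\to\infty. \tag{4}$$

We recall why all orders are available. On each chord one solves the eikonal and transport equations as Taylor series in the transverse distance, with cancellation at the reflections. The formal Birkhoff normal form supplies a complex phase that returns to itself, plus the orbit length, after one circuit. To leading order in $1/k$, a circuit acts triangularly on the Taylor coefficients of the amplitude, with distinct unimodular eigenvalues. Perturbation theory therefore gives a periodic amplitude and a quantization condition to every order.

## III. Straight edges

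We begin with the easier case of infinite $Z$, which includes rounded polygons and smoothed stadia.

There is a point $z\in Z$ that is a limit both of other points of $Z$ and of points outside $Z$. If $Z$ contains an interval, take an end of a maximal one, and otherwise take any accumulation point. All derivatives of $q$ vanish at $z$. Cutting $q$ off near $z$ and closing the curve is therefore an arbitrarily small deformation. The new curvature vanishes on $Z$ and on a short closed interval $I$ disjoint from $Z$.

On this straight piece we put a weak mirror. Fix a nonzero smooth $\beta\ge0$ whose support $I'$ lies in the interior of $I$. Add $\epsilon\beta$ to $q$ and close the curve, for $0\le\epsilon\le\epsilon_0$ with $\epsilon_0$ small.

Consider inscribed $N$-gons of maximal perimeter. Such a polygon turns at every vertex, since a redundant vertex could be moved elsewhere to gain length. It is therefore a billiard orbit. The diagonal entries of Eq. (3) give Mather's inequality,

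$$\kappa_n\ge\tfrac12\sin\varphi_n\,\bigl(l_{n-1}^{-1}+l_n^{-1}\bigr)>0. \tag{5}$$

In particular, a vertex in $I$ must lie in $I'$.

As $N\to\infty$ these polygons approach the boundary, uniformly in ε. Indeed, a limit of them is a convex subset of the limiting billiard with the same perimeter. So for fixed $\epsilon>0$ and large $N$ they have a vertex in $I'$, whereas for $\epsilon=0$ they have none.

Let $\epsilon_N$ be the least ε for which some maximal $N$-gon has a vertex in $I'$. It exists by compactness, it is positive, and it tends to zero. At $\epsilon=\epsilon_N$ there is a maximal polygon $Q$ with a vertex in $I'$. Taking a limit from smaller ε, there is also a maximal polygon $P$ with no vertex in the interior of $I$.

Aubry's crossing argument [16] shows that $Q$ has only one vertex in $I$. Write the vertices as increasing sequences of angles, with $P_{i+N}=P_i+2\pi$ and likewise for $Q$. If there were two, we could label them so that $P_0<Q_0<Q_1<P_1$. Form the polygons with vertices $\max(P_i,Q_i)$ and $\min(P_i,Q_i)$. Wherever the order of $P_i$ and $Q_i$ reverses, this replaces two opposite sides of a convex quadrilateral by its diagonals. The total perimeter cannot decrease. It increases strictly at $i=0$, because the curvature at $Q_0$ is positive. This contradicts maximality.

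Let $Q_0$ be the single vertex in $I'$. On $I$ we have $u+u''=\epsilon\beta$, and the Dirichlet Green function of this equation has one sign. Hence $Q_0$ lies at distance at least $c\epsilon$ from the chord joining the ends of $I$. Its neighbors lie outside $I$, so $\sin\varphi_0\ge c'\epsilon$.

The right side of Eq. (5) at $Q_0$ is thus at least $c_0\epsilon$, with $c_0>0$ independent of $N$. Since $\kappa\le q$, it follows that $\beta(Q_0)\ge c_0$.

Now we lower the curvature at $Q_0$. Choose $h<\operatorname{dist}(I',\partial I)$ so that β varies by less than $c_0/2$ over any distance $h$. Choose $v$ supported in $(-h,h)$, with $v(0)=v'(0)=0$ and $v+v''\ge-1$, with equality at $0$. For this one can take $v+v''$ to be a narrow negative spike, plus small bumps that cancel its moments against $e^{i\alpha}$ on each side of $0$. Add $\tau v(\alpha-Q_0)$ to $u$, where

$$0\le\tau\le\epsilon_N\,[\beta(Q_0)-c_0/2].$$

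The billiard stays convex, its curvature still vanishes on $Z$, and $Q$ is still an orbit. At $\tau=0$ we have $\mathcal H\le0$. At the last value of τ we have $q(Q_0)=c_0\epsilon_N/2$, so $\mathcal H$ has a positive diagonal entry. Hence $\mathcal H$ is singular for some τ in the range.

The function $v$ does not depend on $N$, so this deformation is $O(\epsilon_N)$ in every $C^p$ norm. For large $N$, $Q$ is a δ-orbit. This proves (A) for infinite $Z$.

## IV. Passage through a flat point

If $Z$ is finite, a small deformation cannot in general create a straight piece, and we must follow the rays through the flat points. After a small deformation we may assume that every zero of κ is quadratic.

We use Lazutkin's coordinate $x=\int\kappa^{2/3}ds$, and the step $y_n=x_{n+1}-x_n$ between bounces. The step is the adiabatic invariant of the BOA. The transverse quantization condition of Ref. [5] reads $y^3=24\pi(m+\frac34)/k$.

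For a short arc of length $h$ with chord $l$, Taylor expansion about the midpoint gives

$$24(h-l)=\kappa^2h^3+\left(\tfrac{\dot\kappa^2}{60}+\tfrac{\kappa\ddot\kappa}{20}-\tfrac{\kappa^4}{80}\right)h^5+\dots,\qquad y^3=\kappa^2h^3+\left(\tfrac{\kappa\ddot\kappa}{12}-\tfrac{\dot\kappa^2}{36}\right)h^5+\dots,$$

where a dot means $d/ds$. Where $\kappa>0$, therefore,

$$24(h-l)=y^3+b\,y^5+O(y^7),\qquad b=\kappa^{-10/3}\left(\tfrac{2}{45}\dot\kappa^2-\tfrac1{30}\kappa\ddot\kappa-\tfrac1{80}\kappa^4\right). \tag{6}$$

Orbits make the sum of these quantities stationary. This gives Lazutkin's smooth form of the billiard map,

$$y_{n+1}=y_n+y_n^4A(x_n,y_n),\qquad A(x,0)=-\tfrac23\,b'(x). \tag{7}$$

Near a flat point, taken as $x=0$, the boundary is a graph $f(\zeta)=\zeta^4f_0(\zeta)$ with $f_0(0)>0$. At a reflection, the inclinations of the two chords add up to $2\arctan f'(\zeta)$. Put $\zeta=t\sigma$ and divide this relation by $t^3f_0(0)$. The result is smooth up to $t=0$, where it becomes

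$$\frac{\sigma_n^4-\sigma_{n-1}^4}{\sigma_n-\sigma_{n-1}}+\frac{\sigma_{n+1}^4-\sigma_n^4}{\sigma_{n+1}-\sigma_n}=8\sigma_n^3. \tag{8}$$

For $\sigma\ne0$, the function $x/t^{7/3}$ is also smooth up to $t=0$, with limit proportional to $\operatorname{sgn}(\sigma)|\sigma|^{7/3}$.

In the rescaled variables, for $|\sigma|$ near 1 and small steps, the map is thus smooth up to $t=0$. Its change of step vanishes to fourth order, by Eq. (7). Taylor's formula and scaling back give

$$|\partial_x^i\partial_y^jA|\le C_{ij}\,d(x)^{-3-i-j}\qquad\text{for }0\le y\le c\,d(x), \tag{9}$$

where $d(x)$ is the distance in $x$ to the nearest flat point. For the model (8), $A$ is analytic and homogeneous of degree $-3$.

Introduce a phase and an inverse step, $\theta_n=x_n/y_n-n$ and $w_n=1/y_n$. With $e_n=y_n^3A(x_n,y_n)$, Eq. (7) becomes

$$\theta_{n+1}=\theta_n-(\theta_n+n+1)\frac{e_n}{1+e_n},\qquad \ln w_{n+1}=\ln w_n-\ln(1+e_n). \tag{10}$$

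Let θ be bounded and $|n|$ large, and stay where $d(x)\ge c|x|$. By Eq. (9), $e_n$ and its first derivatives in $(\theta,\ln w)$ are $O(|n|^{-3})$. So the step (10) differs from the identity by $O(n^{-2})$ in $C^1$, and this is summable. For the model, the same bound holds for bounded complex θ.

We first solve the model. Since $\sigma^4$ is strictly convex, Eq. (8) continues any pair $\sigma_0<\sigma_1$ analytically to an increasing sequence, infinite in both directions. For three consecutive terms of one sign, put $p=\sigma_{n-1}/\sigma_n$ and $p'=\sigma_{n+1}/\sigma_n$. Then

$$p+p^2+p^3+p'+p'^2+p'^3=6.$$

The inequality of the arithmetic and geometric means gives $pp'\le1$, with equality only for $p=p'=1$. So the ratios $\sigma_{n+1}/\sigma_n$ decrease, they are at least $1/6$, and their only possible limit is 1.

On the negative side the ratios are below 1, so the orbit cannot stay there. On the positive side they tend to 1, so $x_n/y_n\to\infty$. Equation (10) then shows first that $x_n/y_n\sim n$, and next that $\theta_n$ and $\ln w_n$ converge. The symmetry $\sigma_n\to-\sigma_{-n}$ gives the same conclusion for $n\to-\infty$.

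By the summable bound, the limits $(\theta^-,w^-)$ and $(\theta^+,w^+)$ are each global analytic coordinates on the set of solutions. Rescaling σ multiplies $w$ and fixes θ, and shifting $n$ adds an integer to θ. We obtain the scattering law

$$\theta^+=g(\theta^-),\qquad w^+=r(\theta^-)\,w^-. \tag{11}$$

Here $g$ is an analytic diffeomorphism of the line, and $r$ is positive, analytic and of period 1. Neither depends on the billiard.

The function $r$ is not constant. A solution with $\sigma_0=0$ is odd in $n$, so $r=1$ for it. Linearized about this solution, Eq. (8) is a three-term recursion with positive outer coefficients. At $n=0$ it reads $3\xi_{-1}+2\xi_0+3\xi_1=0$.

Take the even solution with $\xi_0=1$ and $\xi_{\pm1}=-\frac13$. By scaling, $\sigma_n$ itself is another solution. The Wronskian $\xi_n\sigma_{n+1}-\xi_{n+1}\sigma_n$ is positive at $n=0$ and keeps its sign. Thus $\xi_n/\sigma_n$ is negative and decreasing for $n\ge1$.

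Since $x_n=(\theta_n+n)/w_n$, the variation of $\ln w^\pm$ is $-\frac73\lim_{n\to\pm\infty}\xi_n/\sigma_n$. It is positive for $w^+$ and negative for $w^-$. So $r'\ne0$ at this solution.

It follows that $\rho=\max r>1$. Call a phase *good* if $r\ne1$ and $r'\ne0$ there. The other phases form a discrete set. Every value near 1, except 1 itself, is taken by $r$ at a good phase. Also, a solution with $r\ne1$ never hits the flat point.

Now return to the real billiard. A *passage* runs from a bounce $n=-m$ near the middle of the arc before a flat point to a bounce $n=m'$ near the middle of the arc after it. Near the middle means between 0.4 and 0.6 of the way along, measured in $x$. For fixed $m$ and $m'$ a passage is a map $(\theta,w)\mapsto(G,wR)$. We have

$$G(\theta,w)\to g(\theta),\qquad R(\theta,w)\to r(\theta)\qquad(w\to\infty), \tag{12}$$

in $C^1$ with respect to $(\theta,\ln w)$, uniformly for bounded θ.

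To see this, fix a large $n_0$. The steps with $|n|\ge n_0$ together differ from the identity by $O(1/n_0)$ in $C^1$, both in the billiard and in the model. The finitely many remaining steps, written in the variable σ with $t^{7/3}\sim1/w$, converge smoothly to those of Eq. (8). Let $w\to\infty$ and then $n_0\to\infty$. The argument also shows that, for large $w$, a passage whose phase stays away from the roots of $r=1$ misses the flat point.

## V. Closed grazing orbits

We now close a sequence of passages into a degenerate orbit. One passage is placed at the maximum of $r$, where the map folds. The use of a fold in a strongly sheared map is familiar from Duarte's work on the standard map [17]. Here, however, Eq. (11) is universal and scale invariant, so we need a parameter that acts at higher order.

That parameter is the second Marvizi-Melrose invariant [18]. Choose a flat point $z$, and deform the boundary inside the first quarter of the following arc. Let $B=\int b\,dx$, taken over a piece containing the deformation. By Eq. (6) and an integration by parts, $B$ changes as does

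$$-\tfrac1{720}\int\bigl(8\kappa^{-8/3}\dot\kappa^2+9\kappa^{4/3}\bigr)ds .$$

Let $K_1$ and $K_2$ be the variational derivatives of $\int\kappa^{2/3}ds$ and of $B$ under normal displacements. Their highest terms are nonzero multiples of the second and fourth derivatives of κ, respectively. A small preliminary change of the second and then the fifth derivative of κ at one point makes $K_1\ne0$ and $d(K_2/K_1)/ds\ne0$ there. The two differentials are then independent.

The implicit function theorem now gives a family $\Omega_\lambda\in\mathcal C_Z$, $|\lambda|\le\lambda_0$, with $\int\kappa^{2/3}ds$ fixed and $B(\lambda)=B(0)-\frac32\lambda$. We may take $\lambda_0$ as small as we like. Equation (12) is uniform in λ.

The effect of λ follows from Eq. (7). Away from the flat points, $Y=y+\frac23by^3$ changes by $O(y^5)$ per bounce. With $Y$ frozen at its initial value, $x+\frac23Y^2\int^xb\,dx$ advances by $Y+O(y^4)$ per bounce. After $O(1/y)$ bounces through the deformed piece, $x$ has therefore been shifted by $\lambda y^2+O(y^3)$, and $y$ by $O(y^4)$. For passages through $z$ this says

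$$G^\lambda=G^0+\frac{\lambda}{wR^0}+O(w^{-2}),\qquad R^\lambda=R^0+O(w^{-3}). \tag{13}$$

The other passages do not depend on λ.

Number successive passages by $i$, with passage 0 through $z$. Let the arc between passages $i-1$ and $i$ have length $a_i$ in $x$, and let $N_i=m'_{i-1}+m_i$. The last bounce of one passage is the first of the next precisely when

$$w_{i+1}=w_iR_i(\theta_i,w_i), \tag{14}$$

$$a_{i+1}w_{i+1}=N_{i+1}+G_i(\theta_i,w_i)-\theta_{i+1}. \tag{15}$$

We choose the integers $N_i$ working outward from passage 0. In each arc we first fix the joining bounce near the middle, as counted from the passage already treated. Put $L=N_0/a_0$, and let $N_0\to\infty$.

Let $\vartheta_0$ be a maximum point of $r$. Take a short closed interval $J$ about it, on which $r>1$ and which contains no other maximum. For the moment set $\lambda=0$, and treat $G_{-1}=s_-$ and $\theta_1=s_+$ as given numbers. Equation (15) then determines $w_0$ and $w_1$ from $\theta_0$. The mismatch in Eq. (14) for $i=0$ is

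$$F_*(\theta_0)=w_0R_0-w_1=\frac{a_1w_0R_0-G_0-N_1+s_+}{a_1},\qquad w_0=\frac{N_0+s_--\theta_0}{a_0}. \tag{16}$$

Let $M_L(s_-)=\max_J(a_1w_0R_0-G_0)$. By Eq. (12), the maximizing points tend to $\vartheta_0$, and $M_L(s_-)-M_L(0)\to a_1\rho s_-/a_0$.

Take $N_1=\lceil M_L(0)\rceil$ and $s_+=N_1-M_L(s_-)$, so that $\max_JF_*=0$. Along a subsequence of $L$, $s_+$ tends to a limit $\vartheta_1=\text{const}-a_1\rho s_-/a_0$. Since the phases that are not good are discrete, we can fix $s_-=g(\vartheta_{-1})$ with both $\vartheta_{-1}$ and $\vartheta_1$ good.

Denote by stars the values at a maximizing point of $F_*$. They describe a true piece of orbit. Continue it forward through passage 1 and backward through passage $-1$, which defines $w_2^*$, $w_{-1}^*$ and $\theta_{-1}^*$. Put $N_i=\lceil a_iw_i^*\rceil$ for $i=2$ and $i=-1$. Along a further subsequence, $N_i-a_iw_i^*$ has a limit $p_i$ for these two indices.

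Now fix a small $\eta>0$, and shrink $J$ to length at most η. Choose good phases $\vartheta_{\pm2}$ with

$$|p_2+g(\vartheta_1)-\vartheta_2|<\eta,\qquad |p_{-1}+g(\vartheta_{-2})-\vartheta_{-1}|<\eta. \tag{17}$$

Complete the five phases to a cycle $\vartheta_i$, $i\in\mathbb Z/\ell$, by adding good phases so that $\prod_ir(\vartheta_i)=1$. Here ℓ is a large multiple of the number of flat points. This is possible because good phases realize all values of $r$ near 1, other than 1.

Define $\bar v_0=1$ and $\bar v_{i+1}=r(\vartheta_i)\bar v_i$. For the remaining arcs take $N_i=\lceil a_i\bar v_iL\rceil$. Then $N_i/L\to a_i\bar v_i$ for every $i$.

Regard $\theta_0\in J$ and λ as parameters, and omit Eq. (14) for $i=0$. In the unknowns $v_i=w_i/L$ and $\theta_i$ ($i\ne0$), the remaining equations converge in $C^1$ to

$$v_i=\bar v_i,\qquad v_{i+1}=v_ir(\theta_i)\quad(i\ne0).$$

This system is nonsingular, because $r'(\vartheta_i)\ne0$ for $i\ne0$. For large $L$ there is therefore a solution, smooth in $(\theta_0,\lambda)$, that tends uniformly to $(\bar v_i,\vartheta_i)$. It is a periodic orbit exactly when $F(\theta_0,\lambda)=w_0R_0-w_1$ vanishes.

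We compare $F$ with $F_*$. In the following estimates the constants do not depend on η, and $L$ is large depending on η.

Equations (15) and (17), with $|J|\le\eta$, give $w_i-w_i^*=O(\eta)$ for $i=-1,0,1,2$. So $w_0/w_{-1}$ and $w_2/w_1$ differ from their starred values by $O(\eta/L)$. Since $r'(\vartheta_{\pm1})\ne0$, Eqs. (12)–(14) give

$$\theta_1=s_++O(\eta/L),\qquad G_{-1}=s_-+\nu\lambda/L+O(\eta/L).$$

Here $\nu=1$ if there is only one flat point, so that passage $-1$ also goes through $z$, and $\nu=0$ otherwise. Insert these into Eq. (15), use Eq. (13) for $G_0$, and note that $r=\rho+O(\eta)$ on $J$. The result is

$$F(\theta_0,\lambda)=F_*(\theta_0)+\frac{\lambda}{L}\left(\frac{\nu\rho}{a_0}-\frac1{a_1\rho}\right)+O\!\left(\frac\eta L\right). \tag{18}$$

The bracket is not zero. This is clear for $\nu=0$, and for $\nu=1$ we have $a_0=a_1$ and $\rho>1$.

Take η small compared with $\lambda_0$. Then $\max_JF$ has opposite signs at $\lambda=\pm\lambda_0$, so it vanishes at some λ between them. At the ends of $J$, $F=L[r-\rho+o(1)]$ is negative. The maximum is therefore interior, and there

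$$F=\partial F/\partial\theta_0=0 .$$

The first equation gives a periodic orbit. The second says that the $\theta_0$ derivative of our solution is a nonzero periodic solution of the linearized map, so the orbit is degenerate. It misses the flat points, since $r\ne1$ in every passage, and its chords shrink to zero as $L\to\infty$. This proves (A) for finite $Z$.

## VI. Whispering gallery eigenstates

We now start from a billiard in $\mathcal C_Z$ with an elliptic δ-orbit γ. By an arbitrarily small deformation we will obtain eigenfunctions that are negligible beyond distance $3\delta$ from the boundary.

First we isolate the orbit. Stojanov [19] proved that, in a generic smooth domain, two different periodic rays have no reflection point in common. Take such a domain very close to ours, and continue γ to it. Using a cutoff, adopt its boundary near the vertices of γ and keep ours near $Z$. The result lies in $\mathcal C_Z$.

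Let $V$ be the new set of vertices. A trajectory with all its reflections in $V$ is periodic, and it is also a ray of Stojanov's domain. So it must be γ. By changing the curvature at $V$ as in Sec. II, we can also make $\omega/\pi$ irrational.

Let $K$ be a union of short closed arcs about the points of $V$, disjoint from $Z$. If the arcs are short enough, every complete trajectory with all its reflections in $K$ stays within δ of the boundary. Otherwise, as the arcs shrank, chords reaching distance δ would converge to an interior chord. By continuity its whole trajectory would reflect in $V$, yet it could not be γ.

Next we expand the billiard everywhere except on $K$. Choose a smooth $\chi(\alpha)$ that vanishes exactly on $K$, is positive elsewhere, and equals 1 near $Z$. For small $t_0$ the billiards $\Omega_t$ given by

$$u_t=(1-t\chi)\,u,\qquad0\le t\le t_0,$$

lie in $\mathcal C_Z$ and increase with $t$.

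The quasimodes (4) can be supported so close to γ that they meet the boundary only inside $K$. They are then quasimodes of every $\Omega_t$. Hence every $\Omega_t$ has an eigenvalue in a fixed interval $W_j$ about $E_j$, of length $O(E_j^{-\infty})$. We pass to a subsequence with $E_{j+1}\ge4E_j$.

The next step is Hassell's argument [12] in shrinking windows, as used in Ref. [13]. The family is analytic in $t$. Outside a countable set of $t$, analytic eigenvalue branches that meet are identical. For such $t$, Hadamard's formula holds for every normalized eigenfunction Ψ belonging to the $i$th eigenvalue $\mu_i(t)$:

$$-\mu_i'(t)=\oint v_t\,|\partial_n\Psi|^2ds. \tag{19}$$

The normal velocity $v_t$ of the boundary is positive off $K$.

Each $\mu_i$ is monotone, so it crosses $W_j$ at most once. By Weyl's bound for $\Omega_{t_0}$, at most $CE_j$ of them reach $W_j$. Therefore

$$\int_0^{t_0}\sum_{i:\ \mu_i(t)\in W_j}|\mu_i'(t)|\,dt\le CE_j|W_j|=O(E_j^{-\infty}). \tag{20}$$

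Multiply by any power of $E_j$ and sum over $j$. The sum converges, so for almost every $t$ the integrand is itself $O(E_j^{-\infty})$.

Fix such a $t$, as small as we please. Let $\Psi_j$ be any normalized eigenfunctions of $\Omega_t$ with $k_j^2\in W_j$. By Eq. (19), $\partial_n\Psi_j=O(k_j^{-\infty})$ in $L^2$ on every closed arc disjoint from $K$.

We now use two standard facts about the semiclassical wavefront set of such a sequence [20]. Where the Helmholtz equation holds up to $O(k^{-\infty})$, the set consists of unit momenta and is invariant under straight-line motion. At a transversal encounter with a Dirichlet wall, it is invariant under reflection.

Extend $\Psi_j$ by zero to the whole plane. The extension solves the Helmholtz equation with a source $-\partial_n\Psi_j$ on the boundary, and away from $K$ this source is negligible. A ray of the wavefront set that reached the boundary outside $K$ would thus continue straight into the exterior, where $\Psi_j=0$. This is impossible.

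Every interior point of the wavefront set therefore lies on a complete trajectory that reflects only in $K$. These trajectories do not depend on $t$, and for small $t$ they stay within $2\delta$ of $\partial\Omega_t$. Consequently $\Psi_j=O(k_j^{-\infty})$ in $L^2$ of the region at distance at least $3\delta$ from the boundary.

Let $\mathcal O_n\subset\mathcal C_Z$ be the set of billiards with two properties. The first is that there is an elliptic $(1/n)$-orbit. The second is that, for some eigenvalue $k^2$ with $k>n$, all normalized eigenfunctions have mass less than $k^{-n}$ beyond distance $1/n$ from the boundary.

This set is open. Elliptic orbits persist, and when billiards converge, their eigenvalues converge and their normalized eigenfunctions converge in $L^2$ along subsequences. It is dense by (A) and the argument just given, with $\delta=1/(4n)$. By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$. Each billiard in it has real eigenfunctions $\Psi_n$ satisfying the first part of Eq. (2).

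It remains to find their distribution along the boundary. Along a subsequence, let $\Psi_n^2\,d^2\mathbf r$ converge to a probability measure μ, and let $k_n^{-2}\partial_i\Psi_n\partial_j\Psi_n\,d^2\mathbf r$ converge to a positive matrix measure $S_{ij}$. The identity $|\nabla\Psi|^2-k^2\Psi^2=\frac12\nabla^2(\Psi^2)$ shows that $\operatorname{tr}S=\mu$. Both measures live on $\partial\Omega$.

For any smooth vector field $X$, Rellich's identity is

$$\int_\Omega\Bigl[2\,\partial_iX_j\,\partial_i\Psi\,\partial_j\Psi-(\nabla\!\cdot\!X)\bigl(|\nabla\Psi|^2-k^2\Psi^2\bigr)\Bigr]=\oint(X\!\cdot\!\mathbf n)(\partial_n\Psi)^2ds. \tag{21}$$

If $X\cdot\mathbf n=0$ on the boundary, dividing by $k^2$ and taking the limit gives $\int\partial_iX_j\,dS_{ij}=0$.

First take $X$, near the boundary, to be the unit normal times the distance to the boundary. This shows that the normal component of $S$ vanishes, so $S$ is purely tangential. Then take $X$ to be $f(s)$ times the unit tangent. This gives $\int f'\,d\mu=0$ for every smooth $f$, so $\mu=ds/|\partial\Omega|$. Every convergent subsequence has this limit, and the main result is proved.

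## VII. Conclusions

Whispering gallery states need neither caustics nor a conserved adiabatic invariant. At a quadratic zero of the curvature, the invariant $y^3$ of the BOA is multiplied by the universal factor $r(\theta)^{-3}$, however small the grazing angle. Successive jumps can nevertheless cancel, and generically they do so on stable orbits arbitrarily close to the wall. Along a straight side, an arbitrarily weak mirror is enough to produce such an orbit.

For generic smooth convex billiards this answers both questions of Sec. I. The states survive the vanishing of the curvature, and they are exact eigenstates. In particular, round the corners of the trapezoid of Ref. [5] as finely as desired, and make a generic small deformation that keeps the sides straight. This one fixed cavity has eigenstates concentrated on its edges at arbitrarily high energy. Unlike the Airy states of Ref. [5], they occupy the whole perimeter.

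The result has definite limits. Genericity is meant in the sense of Baire, and we do not know whether the conclusion holds for almost every billiard, or for a named one such as $x^4+y^4<1$. The proof gives no rate for the width of the boundary layer in terms of $k$, and it does not give an Airy profile. Boundaries with corners or jumps of curvature, such as the Bunimovich stadium, are not covered.
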